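\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\def\R{\mathbb R}
\def\s{\sigma}
\def\la{\langle}
\def\ra{\rangle}
\def\dist{\operatorname{dist}}
\def\osc{\operatorname{osc}}
\def\Re{\operatorname{Re}}

\begin{document}

\title[A sharp estimate for an affine Toda system]
{A sharp a priori estimate for an affine Toda system corresponding to superconformal minimal surfaces in ${\mathbb S}^4$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the affine Toda system
\begin{gather*}
-\Delta u^1=e^{u^1}-e^{u^3},\quad -\Delta u^2=e^{u^2}-e^{u^3},\quad
-\Delta u^3=-\tfrac12e^{u^1}-\tfrac12e^{u^2}+e^{u^3},\\
u^1+u^2+2u^3=0.
\end{gather*}
Liu and Wang proved that the local masses of a blowing-up sequence with bounded energy lie in an explicit infinite set. We show that every solution in a disk $B_r$ satisfies
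\[
\sqrt{u^1(0)^2+u^2(0)^2}\le\Big(\sqrt{\frac E{2\pi}}+\sqrt{10}\Big)\Big(\log\frac E{r^2}+C\Big),
\qquad E=\int_{B_r}\big(e^{u^1}+e^{u^2}+2e^{u^3}\big)dx,
\]
with an absolute constant $C$. Hence none of these masses occurs. The constants $1/\sqrt{2\pi}$ and $\sqrt{10}$ are both optimal. If the last equation of the system is dropped, blow-up does occur, and we prove a sharp inequality between its height and the local masses. The a priori estimate extends to affine Toda systems of all types with Lipschitz coefficients.
\end{abstract}
\maketitle

\section{Introduction}

To solve a geometric elliptic equation by degree theory or by min-max, one has to know how its solutions can degenerate. For a planar system of Liouville type,
\begin{equation}\label{general}
-\Delta u^i=\sum_j a_{ij}e^{u^j},
\end{equation}
there are two basic questions. Which masses can concentrate at a point, and how high can a solution with given masses be? For the Liouville equation they were answered by Brezis-Merle \cite{BM}, Li-Shafrir \cite{LS} and Brezis-Li-Shafrir \cite{BLS}. For the open Toda systems, where $(a_{ij})$ is the Cartan matrix of a simple Lie algebra, we refer to Jost-Lin-Wang \cite{JLW}, Lin-Yang-Zhong \cite{LYZ} and the recent work of Nie \cite{Nie1,Nie2}.

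For affine Toda systems, attention has gone mainly to the first question. The sinh-Gordon equation $-\Delta u=e^u-e^{-u}$ was analyzed by Spruck \cite{Sp}, Ohtsuka-Suzuki \cite{OS}, Jost-Wang-Ye-Zhou \cite{JWYZ} and Jevnikar-Wei-Yang \cite{JWY}. It is the case $u^1=u^2$ of the system
\begin{gather}
-\Delta u^1=e^{u^1}-e^{u^3},\quad -\Delta u^2=e^{u^2}-e^{u^3},\quad
-\Delta u^3=-\tfrac12e^{u^1}-\tfrac12e^{u^2}+e^{u^3},\label{sys}\\
u^1+u^2+2u^3=0,\label{con}
\end{gather}
which describes minimal surfaces in ${\mathbb S}^4$ without superminimal points \cite{FPPS}. Liu-Wang \cite{LW} considered sequences of solutions of \eqref{sys}--\eqref{con} in $B_1$ with
\begin{gather}
\sum_i\int_{B_1}e^{u^i_k}dx+\sum_i\osc_{\partial B_1}u^i_k\le K,\label{H1}\\
\max_i\max_{\overline{B_1}}u^i_k\to+\infty,\qquad
\max_i\max_{\overline{B_1}\setminus B_\delta}u^i_k\le C(\delta)\quad\hbox{for all }\delta>0.\label{H2}
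\end{gather}
Their main theorem states that the local masses $\s_i=\frac1{2\pi}\lim_{\delta\to0}\lim_{k\to\infty}\int_{B_\delta}e^{u^i_k}dx$ form a point of
\[
\mathbf V=\big\{(\s_1,\s_2,\s_3)\in(4{\mathbb N}_0)^3\setminus\{0\}\ \big|\
(\s_1-\s_3)^2+(\s_2-\s_3)^2=4(\s_1+\s_2+2\s_3)\big\},
\]
and they suggested that every point of $\mathbf V$ might occur. Cui-Wei-Yang-Zhang \cite{CWYZ} added a singular source and related $\mathbf V$ to the affine Weyl group. Cui-Nie-Yang \cite{CNY} treated the affine types $\mathbf A$ and $\mathbf C^t$ in every rank. These results are proved by compactness arguments and give no explicit bound for a solution in terms of its energy.

We replace the theorem of Liu-Wang by an estimate for each individual solution, with no assumption on boundary values or on the blow-up set.

\begin{thm}\label{thm:main}
There is an absolute constant $C$ with the following property. Let $r>0$, and let $(u^1,u^2,u^3)$ be a solution of \eqref{sys}--\eqref{con} in $B_r$ with finite energy
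$E=\int_{B_r}(e^{u^1}+e^{u^2}+2e^{u^3})dx$. Then
\begin{equation}\label{main}
\sqrt{u^1(0)^2+u^2(0)^2}\le\Big(\sqrt{\frac E{2\pi}}+\sqrt{10}\Big)\Big(\log\frac E{r^2}+C\Big).
\end{equation}
In particular, a sequence of solutions with bounded energy is locally uniformly bounded, and no point of $\mathbf V$ is a local mass of \eqref{sys}--\eqref{con}.
\end{thm}

The absence of blow-up, by itself, can also be obtained by comparing the Pohozaev identity with the integrability of the limit, as Battaglia-Mancini \cite{BaM} did for the $SU(3)$ Toda system. That argument gives no rate. The point of Theorem \ref{thm:main} is the bound, which is optimal in two different regimes.

\begin{thm}\label{thm:sharp}
\begin{itemize}
\item[(1)] Let $\mathcal M(E)$ be the supremum of the left side of \eqref{main} over all solutions in $B_1$ with energy at most $E$. Then
\[
\mathcal M(E)=\sqrt{\frac E{2\pi}}\,\log E+O(\sqrt E)\qquad\hbox{as }E\to\infty.
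\]
\item[(2)] For each integer $l\ge1$ there are solutions in disks $B_{r_k}$, $r_k\to0$, whose energies tend to $80\pi l^2$ and for which the quotient of the two sides of \eqref{main} tends to $1$.
\end{itemize}
Hence neither $1/\sqrt{2\pi}$ nor $\sqrt{10}$ can be decreased.
\end{thm}

To see blow-up one has to give up \eqref{con}. For any solution of \eqref{sys} the function $\xi=\frac14(u^1+u^2+2u^3)$ is harmonic. Set
\[
\lambda=-\xi(0),\qquad U=(u^1-\xi,\ u^2-\xi),\qquad (c_1,c_2,c_3)=(1,1,2),
\]
and let a bar denote the mean over $\partial B_1$. In this setting we obtain a restriction on the local masses of a new kind, an analogue of the $\sup+\inf$ inequality of \cite{BLS}.

\begin{thm}\label{thm:mass}
\begin{itemize}
\item[(1)] Every solution of \eqref{sys} in $\overline{B_1}$ which obeys the bound \eqref{H1} satisfies
\begin{equation}\label{supinf}
\sup_{B_{1/2}}|U|^2\le|\bar U|^2+\frac{|\lambda|}{2\pi}\sum_{i=1}^3c_i|\bar u^i|\int_{B_1}e^{u^i}dx+C(K)(1+|\lambda|).
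\end{equation}
\item[(2)] If a sequence of solutions of \eqref{sys} satisfies \eqref{H1} and \eqref{H2}, then $\lambda_k\to+\infty$. Along a subsequence, the limits $\beta_i=-\lim\bar u^i_k/\lambda_k$ exist, $\beta_i\ge0$, $\beta_1+\beta_2+2\beta_3=4$, and
\begin{equation}\label{rate}
\beta_1\s_1+\beta_2\s_2+2\beta_3\s_3\ge\limsup_{k\to\infty}\frac{\sup_{B_{1/2}}|U_k|^2}{\lambda_k^2}-(1-\beta_1)^2-(1-\beta_2)^2.
\end{equation}
\item[(3)] For every $(\s_1,\s_2,\s_3)\in\mathbf V$ and every such $(\beta_1,\beta_2,\beta_3)$ there is a sequence for which equality holds in \eqref{rate}.
\end{itemize}
\end{thm}

That the masses in (3) occur is to be expected from the bubble towers of Grossi-Pistoia \cite{GP} and the radial families of Nie \cite{Nie1}, an affine version of which is announced in \cite{Nie3}. What matters here is that the heights are extremal. We do not determine the best constant $C$ in \eqref{main}, and we do not treat singular sources.

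Let us describe the proof. The selection of bubbling disks used in \cite{JWY,LW} gives constants which depend on the number of bubbles, so we take another route. In the variable $t=\log|x|$, a radial solution $U$ behaves like a billiard ball in a shrinking triangle $a(t)P$, where $a'=-2$. This picture of exponential walls is well known, see \cite{DHN}. The length of $U+\frac a2U_t$ is unchanged by the reflections, and it equals $|U(0)|$ at $t=-\infty$. The Pohozaev identity expresses the speed $|U_t|$ through the mass, and this suggests \eqref{main}.

For general solutions we turn this invariant into an almost monotone functional, in the spirit of Weiss \cite{We}. The difficulty is that there may be many other bubbles, at which $U$ leaves the triangle. We remove them by projecting $U$ onto the triangle. The Pohozaev identity must then be recovered from the region outside the bubbles, with an error that is linear in their mass. This is possible because the quadratic differential $\partial U\cdot\partial U$ is essentially the Beurling transform of the mass density. Neither integrability nor a classification of entire solutions is used.

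In Section \ref{sec:basic} we set up a more general equation and prove the truncated Pohozaev inequality. Section \ref{sec:local} contains the almost monotonicity formula. Theorem \ref{thm:main} and parts (1) and (2) of Theorem \ref{thm:mass} are proved in Section \ref{sec:proof}, and the optimality statements in Section \ref{sec:radial}. Section \ref{sec:affine} treats the other affine Toda systems. The Appendix states the two classical tools that we use.

\section{Some basic lemmas}\label{sec:basic}

Let $\alpha_1,\dots,\alpha_N\in\R^n$ be vectors for which
\[
P=\{p\in\R^n\ |\ \alpha_i\cdot p\le1\hbox{ for all }i\}
\]
is bounded. Put $\rho=\max_{p\in P}|p|$ and $\gamma(p)=\max_i\alpha_i\cdot p$, so that $|p|\le\rho\gamma(p)$ on $\R^n$. We consider $C^2$ solutions $U:B_1\to\R^n$ of
\begin{equation}\label{eq}
-\Delta U=\kappa\sum_{i=1}^Nh_i(x)e^{\alpha_i\cdot U}\alpha_i,\qquad \kappa>0,\quad |\log h_i|+|\nabla\log h_i|\le K,
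\end{equation}
for which $f=\kappa\sum_ih_ie^{\alpha_i\cdot U}$ is integrable. Unless stated otherwise, $C$ depends only on $K$ and the $\alpha_i$. We have
\begin{equation}\label{basic}
f\ge\kappa e^{\gamma(U)-K},\qquad|\Delta U|\le Cf,\qquad -p\cdot\Delta U\le f\quad\hbox{for }p\in P.
\end{equation}
System \eqref{sys}--\eqref{con} in $B_r$, rescaled to $B_1$, is the case $U=(u^1,u^2)$, $\kappa=r^2$, $h_i=c_i$ and
\begin{equation}\label{roots}
\alpha_1=(1,0),\qquad\alpha_2=(0,1),\qquad\alpha_3=(-\tfrac12,-\tfrac12).
\end{equation}
Here $P$ is the triangle with vertices $(1,1)$, $(1,-3)$, $(-3,1)$, and $\rho=\sqrt{10}$.

We write $x=z=e^{t+i\theta}$ and denote the mean in $\theta$ by $\la\cdot\ra$. Define
\[
\nu_i(t)=\frac\kappa{2\pi}\int_{B_{e^t}}h_ie^{\alpha_i\cdot U}dx,\qquad \s(t)=\sum_i\nu_i(t),\qquad m(t)=\s'(t)=e^{2t}\la f\ra .
\]
By the divergence theorem, $\la U_t\ra=-\sum_i\nu_i\alpha_i$.

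\begin{lem}\label{lem:eps}
There are $\epsilon_0>0$ and $C_1\ge1$ such that, if $B_r(x)\subset B_1$ and $\int_{B_r(x)}f\le\epsilon_0$, then $f(x)\le C_1r^{-2}\int_{B_r(x)}f$.
\end{lem}

\begin{proof}
The function $v=\kappa\sum_ie^{\alpha_i\cdot U}$ is comparable to $f$, and
$\Delta v\ge\kappa\sum_ie^{\alpha_i\cdot U}\alpha_i\cdot\Delta U\ge-Cv^2$. Apply Theorem \ref{thm:mv}.
\end{proof}

Put $C_0=K+\log(4C_1)$. In this section and the next, $E$ and $\Lambda$ are any numbers with
\begin{equation}\label{EL}
E\ge\max\Big\{\epsilon_0,\int_{B_1}f\Big\},\qquad\Lambda\ge\log\frac E\kappa+C_0 .
\end{equation}
Since $f\ge\kappa e^{-K}$, we have $\Lambda\ge1$. We set
\[
a(t)=\Lambda-2t,\qquad G=\{x\in B_1\ |\ U(x)\in a(\log|x|)P\}.
\]
From \eqref{basic} and \eqref{EL},
\begin{equation}\label{offG}
e^{\gamma(U)-a}\le\frac{|x|^2f}{4C_1E}.
\end{equation}
For integers $j\ge3$ let
\[
A_j=\{|t+j|<1\}\subset B_{1/4},\qquad A_j^*=\{|t+j|<2\}\subset B_{1/2},\qquad E_j=\int_{A_j^*}f\,dx .
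\]

\begin{lem}\label{lem:bad}
We have $|A_j\setminus G|\le e^{2-2j}E_j/E$. If $E_j\le\epsilon_0$, then $A_j\subset G$.
\end{lem}

\begin{proof}
Outside $G$, \eqref{offG} gives $|x|^2f>4C_1E$. This proves the first claim. If $E_j\le\epsilon_0$ and $x\in A_j$, Lemma \ref{lem:eps} in $B_{|x|/2}(x)\subset A_j^*$ gives $|x|^2f\le4C_1E$, so $x\in G$.
\end{proof}

\begin{lem}[Pohozaev identity]\label{lem:poh}
For $t<0$,
\[
\big|\la|U_t|^2-|U_\theta|^2\ra+2m-4\s\big|\le2Ke^t\s .
\]
If the $h_i$ are constant, the left side vanishes.
\end{lem}

\begin{proof}
The equation gives
\[
\frac d{dt}\la|U_t|^2-|U_\theta|^2\ra=2e^{2t}\la U_t\cdot\Delta U\ra
=4m-2m'+2\kappa e^{2t}\sum_i\la e^{\alpha_i\cdot U}\partial_th_i\ra .
\]
The last term is at most $2Ke^tm$ in absolute value. Integrate from $-\infty$.
\end{proof}

We next decompose $U$ and the function $w=4\,\partial U\cdot\partial U$, where $\partial=\partial_z$ and the product is complex bilinear. Note that
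\[
|w|\le|\nabla U|^2,\qquad\Re(z^2w)=|U_t|^2-|U_\theta|^2,\qquad\bar\partial w=2\Delta U\cdot\partial U=-2\partial f+2g,
\]
where $g=\kappa\sum_ie^{\alpha_i\cdot U}\partial h_i$ satisfies $|g|\le Kf$. Let $\mathcal C$ and $S$ be the Cauchy and Beurling transforms (see the Appendix). Then
\begin{align}
U&=\frac1{2\pi}\int_{B_1}\log|x-y|\,\Delta U(y)\,dy+H,\label{decU}\\
w&=-2S(f1_{B_{1/2}})+2\,\mathcal C(g1_{B_{1/2}})+\phi,\label{decw}
\end{align}
where $H$ is harmonic in $B_1$ and $\phi$ is holomorphic in $B_{1/2}$. Put
\[
D=\sup_{B_{1/4}}\big(|\nabla H|+|\phi|\big).
\]

\begin{lem}\label{lem:D}
We have $D\le C\Lambda(\Lambda+E)$ and $D\le C\big(E+\|\nabla U\|_{L^1(B_1)}\big)^2$.
\end{lem}

\begin{proof}
By \eqref{basic} and Jensen's inequality,
\[
\int_{B_1}|U|\le\rho\int_{B_1}\Big(K+\log\frac f\kappa\Big)\le C\Lambda .
\]
The potential in \eqref{decU} has norm at most $CE$ in $W^{1,1}(B_1)$. So on $B_{1/4}$, $|\nabla H|$ is bounded both by $C(\Lambda+E)$ and by $C(E+\|\nabla U\|_{L^1})$.

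Since $S$ is of weak type $(1,1)$, the first two terms on the right of \eqref{decw} have $L^{1/4}(B_{1/2})$ quasi-norm at most $CE$. As $|\phi|^{1/4}$ is subharmonic,
\[
\sup_{B_{1/4}}|\phi|\le CE+C\Big(\int_{B_{1/2}}|\nabla U|^{1/2}\Big)^4 .
\]
This gives the second bound. For the first, let $b=(1+|U|^2/\Lambda^2)^{1/2}$. Then $\int_{B_1}b\le C$ and
\[
\Delta(\Lambda^2b)\ge b^{-3}|\nabla U|^2-C\Lambda f .
\]
Integrating against a cut-off function, we get $\int_{B_{1/2}}b^{-3}|\nabla U|^2\le C\Lambda(\Lambda+E)$. H\"older's inequality yields
\[
\Big(\int_{B_{1/2}}|\nabla U|^{1/2}\Big)^4\le\Big(\int_{B_{1/2}}b\Big)^3\int_{B_{1/2}}b^{-3}|\nabla U|^2\le C\Lambda(\Lambda+E).\qedhere
\]
\end{proof}

The following lemma allows us to discard a small set from a singular integral without losing a logarithm.

\begin{lem}\label{lem:CZ}
Let $F$ and $\chi$ be bounded functions with compact support, and let $\|\chi\|_\infty+\|S\chi\|_\infty\le L$. If $\ell>0$ and $|B|\le\|F\|_1/\ell$, then there is a set $\Omega\supset B$ with
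\[
|\Omega|\le C\|F\|_1/\ell,\qquad\Big|\int_\Omega\chi\,SF\,dx\Big|\le CL\|F\|_1 .
\]
\end{lem}

\begin{proof}
Take $F=F_1+F_2$ and $\Omega_0$ from Theorem \ref{thm:CZ}, and let $\Omega=\Omega_0\cup B$. Then
\[
\Big|\int_\Omega\chi SF_1\Big|\le L|\Omega|^{1/2}\|F_1\|_2\le CL\|F\|_1 .
\]
By the symmetry of $S$,
\[
\int_\Omega\chi SF_2=\int_{\R^2}F_2\,S\chi-\int_{\R^2\setminus\Omega}\chi SF_2,
\]
and both terms are bounded by $CL\|F\|_1$.
\end{proof}

We close this section with the truncated Pohozaev inequality. Define
\[
R_1(t)=4\s-\big\la1_G(|U_t|^2+|U_\theta|^2)\big\ra,\qquad R_2(t)=4\rho\big\la1_{G^c}(|U_t|+\rho)\big\ra .
\]

\begin{lem}\label{lem:trunc}
Let $j\ge3$, and let $\eta(t)\ge0$ be supported in $[-j-1,-j+1]$ with $|\eta'|\le1$. Then
\[
\int\eta R_1\,dt+\int_{-j-1}^{-j+1}R_2\,dt\le C\big(E_j+e^{-j}E+\delta_j\big),
\]
where $\delta_j=0$ if $E_j\le\epsilon_0$, and $\delta_j=e^{-j}DE_j/E$ otherwise.
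\end{lem}

\begin{proof}
If $E_j\le\epsilon_0$, this follows from Lemmas \ref{lem:bad} and \ref{lem:poh}. Assume $E_j>\epsilon_0$, and let $B=A_j\setminus G$.

\medskip\noindent\textbf{Step 1:} The estimate of $R_2$.

We have
\[
\int_{-j-1}^{-j+1}R_2\,dt\le Ce^j\int_B|\nabla U|\,dx+Ce^{2j}|B|,
\]
and $e^{2j}|B|\le CE_j/E\le CE_j$. By \eqref{decU}, for $x\in A_j$,
\[
|\nabla U(x)|\le C\int_{A_j^*}\frac{f(y)}{|x-y|}dy+Ce^jE+D .
\]
Since $\int_B|x-y|^{-1}dx\le C|B|^{1/2}\le Ce^{-j}$, it follows that
\[
e^j\int_B|\nabla U|\le CE_j+Ce^{2j}E|B|+e^jD|B|\le C(E_j+\delta_j).
\]

\medskip\noindent\textbf{Step 2:} The estimate of $R_1$.

Let $\chi=\eta(\log|z|)\,z^2/|z|^2$. After dilation by $e^j$, this function is supported in a fixed annulus and has bounded Lipschitz norm. Since $S$ commutes with dilations, $\|\chi\|_\infty+\|S\chi\|_\infty\le C$. Apply Lemma \ref{lem:CZ} with $F=f1_{A_j^*}$ and $\ell=e^{2j-2}E$. We get a set $\Omega\supset B$ with $|\Omega|\le Ce^{-2j}E_j/E$ and $|\int_\Omega\chi SF|\le CE_j$.

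The other terms of \eqref{decw} satisfy, on $A_j$,
\[
|S(f1_{B_{1/2}\setminus A_j^*})|\le Ce^{2j}E,\qquad\|\mathcal C(g1_{B_{1/2}})\|_{L^1(A_j)}\le Ce^{-j}E,\qquad|\phi|\le D .
\]
Hence $|\int_\Omega\chi w|\le C(E_j+e^{-j}E+\delta_j)$. Since $A_j\setminus\Omega\subset G$, we obtain
\begin{align*}
2\pi\int\eta\big\la1_G(|U_t|^2+|U_\theta|^2)\big\ra dt&=\int_G\eta|\nabla U|^2dx\ge\Re\int_{A_j\setminus\Omega}\chi w\,dx\\
&\ge2\pi\int\eta\la|U_t|^2-|U_\theta|^2\ra dt-C(E_j+e^{-j}E+\delta_j).
\end{align*}
Lemma \ref{lem:poh} finishes the proof.
\end{proof}

\section{An almost monotonicity formula}\label{sec:local}

Let $X=U/a$, and let $\Pi=\Pi(X)$ be the point of $P$ nearest to $X$. The function
\[
\Phi(X)=|X|^2-\dist(X,P)^2=2\Pi\cdot X-|\Pi|^2=\max_{p\in P}(2p\cdot X-|p|^2)
\]
is nonnegative and convex, and its gradient $2\Pi$ is Lipschitz. Define
\[
\psi(t)=\la\Phi(X)\ra,\qquad J(t)=\la\Pi\cdot U_t+|\Pi|^2\ra,\qquad W(t)=a^2(\s+J).
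\]
These functions are locally Lipschitz. Near the origin $\Pi=X$, so that $W=a^2\s+a\la U\cdot U_t\ra+\la|U|^2\ra$. Therefore
\begin{equation}\label{limits}
W\to|U(0)|^2\quad\hbox{and}\quad a\psi\to0\qquad\hbox{as }t\to-\infty .
\end{equation}

\begin{lem}\label{lem:W}
For almost every $t<0$ we have $(a\psi)'=2J$ and $W'\ge-a(R_1+R_2)$.
\end{lem}

\begin{proof}
Note that $aX_t=U_t+2X$ and $(a^2X_t)_t+a^2X_{\theta\theta}=ae^{2t}\Delta U$. Let
\[
I=a^2\la\Pi\cdot X_t\ra=\tfrac12a^2\psi'.
\]
Then $I/a-\psi=J$, which is the first claim. It also gives $W=a^2\s+aI-a^2\psi$, and hence
\begin{equation}\label{Wprime}
W'=a\,(am-4\s+I'-4J).
\end{equation}
Integration by parts in $\theta$ gives
\[
I'=a^2\la\Pi_t\cdot X_t+\Pi_\theta\cdot X_\theta\ra+ae^{2t}\la\Pi\cdot\Delta U\ra .
\]
The projection is a monotone map, so $\Pi_t\cdot X_t$ and $\Pi_\theta\cdot X_\theta$ are nonnegative. On $G$ we have $\Pi=X$, and the derivatives of $\Pi$ and $X$ agree almost everywhere there. With \eqref{basic} we get
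\[
I'\ge\big\la1_G(|U_t+2X|^2+|U_\theta|^2)\big\ra-am .
\]
On $G$,
\[
|U_t+2X|^2-4(\Pi\cdot U_t+|\Pi|^2)=|U_t|^2,
\]
while $\Pi\cdot U_t+|\Pi|^2\le\rho(|U_t|+\rho)$ everywhere. Substituting in \eqref{Wprime} proves the lemma.
\end{proof}

\begin{thm}\label{thm:mono}
Assume \eqref{EL} and one of the following conditions:
\begin{itemize}
\item[(A)] $E-2\pi\s(t)\le K'E|t|/\Lambda$ for all $t<0$;
\item[(B)] $E+\|\nabla U\|_{L^1(B_1)}\le K'$.
\end{itemize}
Then, with $C$ depending also on $K'$,
\begin{equation}\label{mono}
|U(0)|^2\le\Big(1+\frac C{a(t)}\Big)W(t)+Ca(t)E\qquad\hbox{for all }t\le-3 .
\end{equation}
\end{thm}

\begin{proof}
\textbf{Step 1:} We show that $\delta_j\le Cj^2e^{-j}E$.

Under (B), $D\le C$ by Lemma \ref{lem:D}, and the claim is clear. Under (A), $E_j\le CjE/\Lambda$. If $\delta_j\ne0$, then $E_j>\epsilon_0$, so $\Lambda\le CjE$. Lemma \ref{lem:D} now gives $D\le Cj\Lambda E$, and $\delta_j\le Cje^{-j}\Lambda E_j\le Cj^2e^{-j}E$.

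\medskip\noindent\textbf{Step 2:} Let $T=\int_{-\infty}^0\s\,dt$. We show that, for $t\le-3$,
\begin{equation}\label{sumR}
\int_{-\infty}^t(R_1+R_2)\,d\tau\le CE,\qquad\int_{-\infty}^ta(R_1+R_2)\,d\tau\le C(\Lambda E+T).
\end{equation}

Let $\omega$ be either of the weights $1$ and $a$, and let $\zeta(\tau)=\min\{1,(t-\tau)_+\}$. Since $R_1\le4\s$,
\[
\int_{-\infty}^t\omega R_1\,d\tau\le\int\zeta\omega R_1\,d\tau+C\omega(t)\s(t).
\]
Write $\zeta\omega=\sum_{j\ge3}\zeta\omega\eta_j$ with $\eta_j(\tau)=(1-|\tau+j|)_+$. The $j$-th term has Lipschitz constant at most $C\omega(-j)$. Lemma \ref{lem:trunc} and Step 1 give
\begin{align*}
\int_{-\infty}^t\omega(R_1+R_2)\,d\tau&\le C\sum_{j\ge3}\omega(-j)\big(E_j+j^2e^{-j}E\big)+C\omega(t)\s(t)\\
&\le C\int_{-\infty}^0\omega m\,d\tau+C\omega(0)E .
\end{align*}
This proves \eqref{sumR}, because $\int_{-\infty}^0am\,d\tau=\Lambda\s(0)+2T$.

\medskip\noindent\textbf{Step 3:} We eliminate $T$.

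By Lemma \ref{lem:W}, \eqref{limits} and \eqref{sumR},
\begin{equation}\label{withT}
|U(0)|^2\le W(t)+C(\Lambda E+T).
\end{equation}
Lemma \ref{lem:W} also gives
\[
\Big(\frac Wa\Big)'=\frac{W'}a+2(\s+J)\ge2\s+(a\psi)'-(R_1+R_2).
\]
Integrating, and using $\psi\ge0$, we get $2\int_{-\infty}^t\s\,d\tau\le W(t)/a(t)+CE$. Since $|t|\le a(t)$, it follows that
\[
2T\le W(t)/a(t)+Ca(t)E .
\]
Together with \eqref{withT}, this is \eqref{mono}.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

Theorem \ref{thm:main} is the case \eqref{roots} of the next result. Its last sentence follows by applying \eqref{main} in disks centered at arbitrary points of the domain.

\begin{thm}\label{thm:gen}
Every solution of \eqref{eq} with $E=\int_{B_1}f<\infty$ satisfies
\[
|U(0)|\le\Big(\sqrt{\frac E{2\pi}}+\rho\Big)\Big(\log\frac E\kappa+C\Big),
\]
where $C$ depends only on $K$ and $\alpha_1,\dots,\alpha_N$.
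\end{thm}

\begin{proof}
Let $M=|U(0)|$, $\s_*=E/2\pi$ and $\Lambda=\log(E/\kappa)+C_0$. We have to show that
\begin{equation}\label{goal}
M\le(\sqrt{\s_*}+\rho)(\Lambda+C).
\end{equation}

\noindent\textbf{Step 1:} Choice of the radius.

The function $(\sqrt{\s(t)}+\rho)(\Lambda-2t)$ attains its minimum over $t\le0$ at some $t_0$. Replace $U$, $\kappa$, $E$, $\Lambda$ by $U(e^{t_0}\cdot)$, $\kappa e^{2t_0}$, $2\pi\s(t_0)$, $\Lambda-2t_0$. This preserves the bounds on the $h_i$ and the inequality $\Lambda\ge\log(E/\kappa)+C_0$, and it does not increase the right side of \eqref{goal}. So we may assume that the minimum is attained at $t=0$. Then
\begin{equation}\label{minimal}
\sqrt{\s_*}-\sqrt{\s(t)}\le2(\sqrt{\s_*}+\rho)\frac{|t|}\Lambda\qquad\hbox{for all }t<0 .
\end{equation}
If $E\le\epsilon_0$, Lemma \ref{lem:eps} gives $f(0)\le C_1E$. Hence $\gamma(U(0))\le\Lambda$ and $M\le\rho\Lambda$, and we are done. If $E>\epsilon_0$, then \eqref{EL} holds, and \eqref{minimal} implies condition (A) with $K'=C$.

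\medskip\noindent\textbf{Step 2:} An upper bound for $\psi$.

If $X\notin P$, then $X/\gamma(X)\in P$. So, by \eqref{offG},
\[
\dist(X,P)\le\rho\,(\gamma(X)-1)_+\le\frac\rho a\,e^{\gamma(U)-a}\le\frac{\rho|x|^2f}{aE}.
\]
Moreover $\Phi=|\Pi|^2+2\Pi\cdot(X-\Pi)\le\rho^2+2\rho\dist(X,P)$. Choose $t_1\in[-4,-3]$ with $m(t_1)\le\s_*$, and let $a_1=a(t_1)\le\Lambda+8$. Then
\begin{equation}\label{psi}
a_1\psi(t_1)\le\rho^2(a_1+1).
\end{equation}

\medskip\noindent\textbf{Step 3:} Integration of \eqref{mono}.

Since $J=W/a^2-\s$, Theorem \ref{thm:mono} provides a constant $C_2\ge1$ such that, with $b=a_1+C_2$,
\[
\tfrac12(a\psi)'=J\ge\frac{M^2}{(a+C_2)^2}-\frac b{a_1}\s_*\qquad\hbox{for }t\le t_1 .
\]
Integrate over $(t_1-d/2,t_1)$, where $d>0$. Using $\psi\ge0$ and \eqref{psi}, we find
\[
\frac{M^2d}{b(b+d)}\le\frac b{a_1}\s_*d+\rho^2b\le\frac b{a_1}\big(\s_*d+\rho^2b\big).
\]
The choice $d=b\rho/\sqrt{\s_*}$ gives $M^2\le b^3a_1^{-1}(\sqrt{\s_*}+\rho)^2$. Since $b^{3/2}a_1^{-1/2}\le\Lambda+C$, this is \eqref{goal}.
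\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:mass}, parts (1) and (2)]
With the vectors \eqref{roots} we have $u^i=\alpha_i\cdot U+\xi$. Thus $U$ solves the equation in \eqref{eq} with $\kappa=e^{-\lambda}$ and $h_i=c_ie^{\xi+\lambda}$. Since $\xi$ is harmonic with bounded oscillation, $\log h_i$ is bounded in $C^1(B_{3/4})$. Green's formula and \eqref{H1} give
\[
\|u^i-\bar u^i\|_{L^1(B_1)}+\|u^i-\bar u^i\|_{W^{1,3/2}(B_{3/4})}\le C .
\]
By Jensen's inequality, $\bar u^i\le C$. As $\sum_ic_i\bar u^i=-4\lambda$, it follows that
\[
\lambda\ge-C,\qquad|\bar u^i|\le C(1+|\lambda|),\qquad\gamma(\bar U)\le\lambda+C .
\]

(1) Fix $x_0\in B_{1/2}$. We apply Theorem \ref{thm:mono}, case (B), to $U(x_0+x/4)$, which we again call $U$. We can take $E=C$ and $\Lambda=\lambda+C$, with $\gamma(\bar U)\le\Lambda$. Then $\bar U/a\in P$, so that $|a\Pi-\bar U|\le|U-\bar U|$. For $t\in[-4,-3]$ this gives
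\[
W\le a^2\s+a\bar U\cdot\la U_t\ra+|\bar U|^2+C\Lambda\big\la|U-\bar U|\,(1+|U-\bar U|+|U_t|)\big\ra .
\]
By the embedding $W^{1,3/2}\subset L^3$, we can choose $t$ so that the last mean is at most $C$. Furthermore
\[
a^2\s+a\bar U\cdot\la U_t\ra=a\sum_i\nu_i\,(a-\alpha_i\cdot\bar U),\qquad0\le a-\alpha_i\cdot\bar U\le|\bar u^i|+C,
\]
with $a\le|\lambda|+C$ and $\nu_i\le\frac{c_i}{2\pi}\int_{B_1}e^{u^i}$. So $W(t)$ is bounded by the right side of \eqref{supinf}, which is at most $C\Lambda^2$. Now \eqref{mono} gives \eqref{supinf}.

(2) If a subsequence of $\lambda_k$ were bounded, then by \eqref{supinf} the corresponding $u^i_k$ would be bounded in $B_{1/2}$, contrary to \eqref{H2}. So $\lambda_k\to+\infty$. The properties of the $\beta_i$ follow from the bounds above, and $\bar U_k/\lambda_k\to(1-\beta_1,1-\beta_2)$. By Green's formula and \eqref{H2}, $u^i_k-\bar u^i_k$ is bounded outside each $B_\delta$. Hence $\int_{B_1}e^{u^i_k}\to2\pi\s_i$ whenever $\beta_i>0$. Dividing \eqref{supinf} by $\lambda_k^2$ gives \eqref{rate}.
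\end{proof}

\section{Radial solutions and optimality}\label{sec:radial}

In this section the coefficients $h_i=c_i$ are constant, $U$ is the radial solution of \eqref{eq} with a prescribed value $U(0)$, and $M=|U(0)|$. The quantity $\frac12|\partial_rU|^2+f$ is nonincreasing in $r$. So $U$ exists for all $r$, $f\le f(0)$, and $|U|\le C(1+M)$. Lemma \ref{lem:poh} reads
\begin{equation}\label{radpoh}
|U_t|^2+2m=4\s .
\end{equation}
We now put
\[
E=\max\Big\{1,\int_{B_1}f\Big\},\qquad\Lambda=\log\frac E\kappa,\qquad a=\Lambda-2t,\qquad Q=\Lambda^2+\sup_{t\le0}a^2\s .
\]
Note that $E\Lambda^2\le CQ$.

\begin{lem}\label{lem:rad}
If $\Lambda$ is larger than a suitable constant, then $Q\le C(M^2+\Lambda^2)$, and for $t\le0$
\begin{equation}\label{rad}
\big(a\sqrt\s-|U|\big)^2\le M^2+\int_{-\infty}^tam\Big(\log\frac Em+C\Big)d\tau\le M^2+CQ\,\frac{\log\Lambda}\Lambda .
\end{equation}
\end{lem}

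\begin{proof}
Let $W_0=a^2\s+aU\cdot U_t+|U|^2$. It tends to $M^2$ at $-\infty$, and $W_0\ge(a\sqrt\s-|U|)^2$ by \eqref{radpoh}. With $\mu_i=\nu_i'=\kappa c_ie^{2t+\alpha_i\cdot U}$, the equation and \eqref{radpoh} give
\[
W_0'=a\sum_i\mu_i(a-2-\alpha_i\cdot U)=a\sum_i\mu_i\Big(\log\frac{c_iE}{\mu_i}-2\Big)\le am\Big(\log\frac Em+C\Big),
\]
by the concavity of the logarithm. This is the first inequality. The second follows from
\begin{equation}\label{young}
am\log\frac Em\le3am\log a+\frac E{a^2}
\end{equation}
and
\[
\int_{-\infty}^0am\log a\,dt=\s(0)\Lambda\log\Lambda+2\int_{-\infty}^0(1+\log a)\s\,dt\le CQ\,\frac{\log\Lambda}\Lambda .
\]
Finally, \eqref{rad} and $|U|\le C(1+M)$ give $Q\le C(M^2+\Lambda^2)+CQ\Lambda^{-1}\log\Lambda$, and the last term can be absorbed.
\end{proof}

Let $\kappa=1$ and $M\to\infty$. By Theorem \ref{thm:gen}, $E\to\infty$ and $M\le C\sqrt E\Lambda$. By Lemma \ref{lem:rad}, the three quantities $M^2$, $Q$ and $E\Lambda^2$ are therefore comparable. At $t=0$ we have $f=m\le2\s\le E$, and so $|U|\le C\Lambda$. Hence \eqref{rad} gives
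\begin{equation}\label{loglog}
M\ge\sqrt{\frac E{2\pi}}\,\big(\log E-C\log\log E\big).
\end{equation}
For our system the double logarithm can be removed.

\begin{proof}[Proof of Theorem \ref{thm:sharp} (1)]
The upper bound is Theorem \ref{thm:main}. For the lower bound, take $\kappa=1$ and a radial solution of the form $U=(u,u)$, with $M$ large. Then
\[
u_{tt}=-2e^{2t}\sinh u,\qquad m=4e^{2t}\cosh u,\qquad u_t^2=2\s-m .
\]
By continuity, every large value of $E$ is the energy of such a solution. It suffices to prove that
\begin{equation}\label{entropy}
\int_{-\infty}^0am\Big(\log\frac Em+C\Big)dt\le CE\Lambda ,
\end{equation}
since then \eqref{rad} gives $\Lambda\sqrt{E/2\pi}\le(M^2+CE\Lambda)^{1/2}+C\Lambda\le M+C\sqrt E$.

From $a\le\sqrt{Q/\s}$ and $m\,dt=d\s$ we obtain
\begin{equation}\label{easy}
\int_{-\infty}^0am\Big(1+\log\frac E\s\Big)dt\le C\sqrt{QE}\le CE\Lambda .
\end{equation}
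Define $t_0$ by $\s(t_0)=32$. By \eqref{young} and $a\le\sqrt{Q/\s}$, the range $t<t_0$ contributes at most $C\sqrt Q\log Q+CE\le CE\Lambda$ to \eqref{entropy}. For $t>t_0$ we use $m\log(E/m)\le m\log(E/\s)+\sqrt{\s m}$. So it remains to bound $\int_{t_0}^0a\sqrt{\s m}\,dt$.

Let $y=e^t\cosh(u/2)$, so that $4y^2\le m\le8y^2$. For $\s\ge32$ we have $y\le\sqrt\s$, $|y'|\le y\sqrt\s$, and
\[
y''\ge y\Big(\frac{u_t^2}4-|u_t|-\frac m4\Big)\ge y\Big(\frac\s4-\frac m2\Big).
\]
Multiply by $a\s^{-1/2}$ and integrate by parts. This gives
\[
\frac14\int_{t_0}^0a\sqrt\s\,y\,dt\le2\sqrt Q+2\int_{t_0}^0y\,dt+\int_{t_0}^0am\,dt .
\]
The middle term on the right is absorbed, because $a\sqrt\s\ge16$. By \eqref{easy}, $\int_{t_0}^0a\sqrt{\s m}\,dt\le CE\Lambda$. This proves \eqref{entropy}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:mass} (3)]
Let $\mathcal W$ be the affine Weyl group generated by the reflections in the sides of $P$,
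\[
r_1(x)=(2-x_1,x_2),\qquad r_2(x)=(x_1,2-x_2),\qquad r_3(x)=(-2-x_2,-2-x_1).
\]
The images of $P$ tile the plane, and $\mathcal W$ permutes them simply transitively. Given $(\s_1,\s_2,\s_3)\in\mathbf V$, put $q=\frac12(\s_1-\s_3,\s_2-\s_3)$.

\medskip\noindent\textbf{Step 1:} We show that $q=\omega(0)$ for some $\omega\in\mathcal W$ (compare \cite{CWYZ}).

Write $q=(2m_1,2m_2)$ with integers $m_1,m_2$. The equation defining $\mathbf V$ says that $\s_3=m_1(m_1-1)+m_2(m_2-1)$, so this number is divisible by $4$. The set of points of $2{\mathbb Z}^2$ with this divisibility property is invariant under $r_1,r_2,r_3$. The points of $2{\mathbb Z}^2\cap P$ are $(0,0)$, $(-2,0)$ and $(0,-2)$, and only the first has the property. The claim follows.

\medskip\noindent\textbf{Step 2:} A limit of radial solutions.

Let $p$ be an interior point of $P$ and $Y=\omega^{-1}(p)$. Assume that the segment $[0,Y]$ contains no vertex of the tiling, which is true for a dense set of $p$. Let $U$ be the radial solution with $\kappa=e^{-\lambda}$ and $U(0)=\lambda Y$, and let $\lambda\to+\infty$. The functions $u^i=\alpha_i\cdot U-\lambda$ solve \eqref{sys} with $\xi=-\lambda$. By Lemma \ref{lem:rad} their energies are bounded.

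Use the variable $s=1-2t/\lambda\ge1$, and let $Z=U/\lambda$. Then
\[
\frac{dZ}{ds}=\frac12\sum_i\nu_i\alpha_i,\qquad\Big|\frac{dZ}{ds}\Big|^2=\s-\frac m2,\qquad\mu_i=c_ie^{\lambda(\alpha_i\cdot Z-s)} .
\]
Also $m\le2\s\le C$ and $\int m\,ds\le C/\lambda$, while $f\le f(0)$ gives $\s\le Ce^{\lambda(\gamma(Y)-s)}$. Along a subsequence, $Z$ converges locally uniformly and the monotone functions $\nu_i$ converge pointwise. The limits, denoted by the same letters, satisfy:
\begin{itemize}
\item[(i)] $Z(s)\in sP$, and $\nu_i$ is locally constant where $\alpha_i\cdot Z<s$;
\item[(ii)] $Z'=\frac12\sum_i\nu_i\alpha_i$ and $|Z'|^2=\sum_i\nu_i$ almost everywhere;
\item[(iii)] $Z=Y$ and $\nu_i=0$ for $s>\gamma(Y)$.
\end{itemize}

\medskip\noindent\textbf{Step 3:} We show that $Z(s)=s\,\omega_s(Y/s)$, where $\omega_s\in\mathcal W$ maps $Y/s$ into $P$.

This holds for large $s$ by (iii). As $s$ decreases, it persists as long as $Z/s$ is interior to $P$, and then $Z'=\omega_s(0)$. Suppose that $Z/s$ reaches $\partial P$ at $s_0$, with $Z'=q_0$ just above $s_0$. By the choice of $Y$, it meets exactly one side $\alpha_i\cdot x=1$, and it does so transversally. Near $s_0$ only $\nu_i$ can change, say by a monotone amount $\delta(s)\ge0$. By (ii), $|q_0+\frac12\delta\alpha_i|^2=|q_0|^2+\delta$. So for almost every $s$ near $s_0$,
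\[
\delta=0\qquad\hbox{or}\qquad\delta=4(1-\alpha_i\cdot q_0)/|\alpha_i|^2 .
\]
If $\delta$ vanished on an interval just below $s_0$, then $Z$ would leave $sP$. By monotonicity, $\delta$ takes the second value there. This means that $Z'=r_i(q_0)$, so the formula continues to hold. There are only finitely many such $s_0$, and the claim follows.

\medskip\noindent\textbf{Step 4:} Conclusion.

By Step 3, $Z(1)=p$. Near $s=1$ the $\nu_i$ are constant, with $\frac12\sum\nu_i\alpha_i=q$ and $\sum\nu_i=|q|^2$. The only solution of these linear equations is $\nu_i=c_i\s_i$. Since $p$ is interior to $P$, there is $\epsilon>0$ such that $\max_iu^i\to-\infty$ uniformly for $e^{-\epsilon\lambda}\le|x|\le1$. Thus \eqref{H1} and \eqref{H2} hold, the local masses are $\s_1,\s_2,\s_3$, no other mass remains in the limit, and $\beta_i=1-\alpha_i\cdot p$. As $\omega$ is an isometry,
\begin{equation}\label{height}
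\frac{|U(0)|^2}{\lambda^2}=|Y|^2=|p-q|^2=|p|^2+\sum_ic_i\s_i\beta_i .
\end{equation}
Since $p=(1-\beta_1,1-\beta_2)$, equality holds in \eqref{rate}. The admissible triples $(\beta_1,\beta_2,\beta_3)$ correspond exactly to the points $p\in P$, and a diagonal argument covers the remaining $p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp} (2)]
In the construction above take
\[
(\s_1,\s_2,\s_3)=(10l^2-6l,\ 10l^2+10l,\ 10l^2-2l)\in\mathbf V,\qquad p=(1,-3).
\]
Then $q=-2lp$, and the energies tend to $2\pi|q|^2=80\pi l^2$. By \eqref{height}, $|U_k(0)|/\lambda_k\to(2l+1)\sqrt{10}$. With $r_k=e^{-\lambda_k/2}$, the functions $u^i_k(x/r_k)+\lambda_k$ solve \eqref{sys}--\eqref{con} in $B_{r_k}$ and have the same energies. Both sides of \eqref{main} equal $((2l+1)\sqrt{10}+o(1))\lambda_k$.
\end{proof}

\section{Other affine Toda systems}\label{sec:affine}

Let $(a_{ij})_{i,j=0}^n$ be a Cartan matrix of affine type, twisted or untwisted, and let $k_i>0$ satisfy $\sum_ik_ia_{ij}=0$. Consider
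\begin{equation}\label{aff}
-\Delta u^i=\sum_{j=0}^na_{ij}h_j(x)e^{u^j},\qquad\sum_{i=0}^nk_iu^i=0\qquad\hbox{in }B_1,
\end{equation}
with $|\log h_j|+|\nabla\log h_j|\le K$. Such a matrix is symmetrizable, and its symmetrization is positive semidefinite of corank one \cite[Chapter 4]{Kac}. So $a_{ij}=c_j\,\alpha_i\cdot\alpha_j$, where $c_j>0$ and the vectors $\alpha_0,\dots,\alpha_n$ span $\R^n$ with the single relation $\sum k_i\alpha_i=0$. In particular $P$ is a simplex. There is a unique $U$ with $u^i=\alpha_i\cdot U$ for all $i$, and it solves \eqref{eq} with $\kappa=1$ and coefficients $c_jh_j$. Theorem \ref{thm:gen} and \eqref{loglog} give the following result.

\begin{thm}
Every solution of \eqref{aff} with $E=\sum_jc_j\int_{B_1}h_je^{u^j}dx<\infty$ satisfies
\[
|U(0)|\le\Big(\sqrt{\frac E{2\pi}}+\rho\Big)(\log E+C).
\]
The constant $1/\sqrt{2\pi}$ is optimal for every affine type. More precisely, if the $h_j$ are constant, the quotient of the two sides tends to $1$ for radial solutions as $|U(0)|\to\infty$, in any direction.
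\end{thm}

This includes the Tzitz\'eica equation and the three-component cyclic system discussed in \cite{LW}. For the sinh-Gordon equation $-\Delta u=h_1e^u-h_2e^{-u}$ of \cite{JWY}, Theorem \ref{thm:gen} gives
\[
|u(0)|\le\Big(\sqrt{\frac E{2\pi}}+1\Big)(\log E+C),\qquad E=\int_{B_1}(h_1e^u+h_2e^{-u})\,dx .
\]

\section{Appendix}

We state the two classical results used in Section \ref{sec:basic}. The first can be found in \cite[Section 4.3]{MS}.

\begin{thm}[Mean value inequality]\label{thm:mv}
There is an absolute constant $c>0$ with the following property. If $A\ge0$, $0\le v\in C^2(B_r)$, $\Delta v\ge-Av^2$ and $A\int_{B_r}v\le c$, then $v(0)\le c^{-1}r^{-2}\int_{B_r}v$.
\end{thm}

The Cauchy transform $\mathcal C$ is convolution with $1/(\pi z)$. The Beurling transform $S=\partial\mathcal C$ is principal value convolution with $-1/(\pi z^2)$. Thus $\bar\partial\mathcal CF=F$ and $\bar\partial SF=\partial F$. For the next result see \cite[Chapter II]{St}.

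\begin{thm}[Calder\'on-Zygmund]\label{thm:CZ}
The operator $S$ is an isometry of $L^2(\R^2)$, it satisfies $\int\chi SF=\int FS\chi$ for $\chi,F\in L^2$, and it is of weak type $(1,1)$. If $F\in L^1\cap L^2$ and $\ell>0$, there are a decomposition $F=F_1+F_2$ and a set $\Omega_0$ such that, with an absolute constant $C$,
\[
\|F_1\|_2^2\le C\ell\|F\|_1,\qquad|\Omega_0|\le\frac C\ell\|F\|_1,\qquad\|F_2\|_1+\int_{\R^2\setminus\Omega_0}|SF_2|\le C\|F\|_1 .
\]
\end{thm}

\end{document}
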